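\documentclass[a4paper,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\T}{\mathrm{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of Sambale's bounds on the number of characters in a block}
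\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Sambale has bounded the numbers $k(B)$ and $k_0(B)$ of a $p$-block $B$ by a weighted trace of the Cartan matrix of a subsection $(u,b)$, multiplied by a factor which reflects the fusion of $u$. We give a short proof of both bounds, including the assertions on strict inequality. A single counting argument covers all primes and all fusion patterns. It rests on writing the generalized decomposition numbers as shortest sums of $|\langle u\rangle|$-th roots of unity.
\end{abstract}

\textbf{Keywords:} blocks, generalized decomposition numbers, Cartan matrix, roots of unity\\
\textbf{AMS classification:} 20C15, 20C20

\section{Introduction}

Consider a $p$-block $B$ of a finite group $G$, and let $D$ be a defect group of $B$. Conjectures of Brauer and Olsson predict that $k(B)\le|D|$ and $k_0(B)\le|D:D'|$, where $k(B)$ counts the irreducible characters of $B$ and $k_0(B)$ counts those of height $0$. Many partial results come from Cartan matrices. Brauer~\cite[(5D)]{Brauer} obtained a bound from the minimum of the quadratic form given by an inverse Cartan matrix. Külshammer and Wada~\cite{KW} showed that
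\[k(B)\le\sum_{i\le j}q_{ij}c_{ij}\]
where $(c_{ij})$ is the Cartan matrix of $B$ and $\sum_{i\le j}q_{ij}x_ix_j$ is any positive definite integral quadratic form.

Better estimates take fusion into account. The following notation is fixed for the whole paper:
\begin{itemize}
\item $(u,b)$ is a $B$-subsection, that is, $u\in D$ and $b$ is a block of $\C_G(u)$ with $b^G=B$;
\item $q:=|\langle u\rangle|$, $l:=\lvert\IBr(b)\rvert$, $\CN:=\N_G(\langle u\rangle,b)/\C_G(u)$ and $n:=|\CN|$;
\item $\overline b$ is the block of $\C_G(u)/\langle u\rangle$ dominated by $b$, and $C$ is its Cartan matrix;
\item $W$ is a real $l\times l$ matrix with $xWx^\T\ge1$ for all non-zero rows $x\in\ZZ^l$.
\end{itemize}
Héthelyi, Külshammer and Sambale~\cite{HKS} gave bounds involving $\CN$ when $p=2$ or $l=1$, and Sambale~\cite[Theorem~2.6]{Refine} treated the case where $\CN$ fixes every character in $\IBr(b)$. In \cite{Bound} he removed these hypotheses and proved the next two theorems. The first one concerns \emph{major} subsections, where $u\in\Z(D)$ and $b$ has defect group $D$.

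\begin{ThmA}[Sambale]
If $(u,b)$ is major, then
\[\boxed{k(B)\le\Bigl(n+\frac{q-1}{n}\Bigr)\tr(WC)\le q\tr(WC).}\]
The left inequality is strict whenever $\CN$ moves a character in $\IBr(b)$. The right one is strict precisely when $1<n<q-1$.
\end{ThmA}

\begin{ThmB}[Sambale]
For every $B$-subsection $(u,b)$,
\[\boxed{k_0(B)\le k_0\bigl(\langle u\rangle\rtimes\CN\bigr)\tr(WC)\le q\tr(WC).}\]
The left inequality is strict whenever $\CN$ moves a character in $\IBr(b)$.
\end{ThmB}

Here $k_0(\langle u\rangle\rtimes\CN)$ is the number of irreducible characters of $p'$-degree of this group. Applications to Brauer's conjecture can be found in \cite{AS}.

The only earlier proof known to us is the one in \cite{Bound}. It expands the generalized decomposition numbers in an integral basis and then splits into three parts: $p=2$ (with two subcases), $p>2$ with $p\nmid n$ (by induction on $q$), and $p>2$ with $p\mid n$. It also uses enlarged weight matrices, a rank computation, square roots of matrices and Dirichlet's approximation theorem.

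Our proof needs none of this. The main change is that we use all $q$-th roots of unity instead of a basis, and make the coefficients unique by a normalization which the Galois group respects. Then $\CN$ merely permutes the coefficients, and the height $0$ condition is handled by counting fixed points of a $p$-group. The second change is that the matrix analysis is replaced by counting the non-zero rows of one more integral matrix. The results from block theory which we assume are listed in Section~2. All of them are quoted without proof in \cite{Bound} as well.

Several ideas are taken from the earlier papers. The row count \eqref{count} comes from \cite{KW,Bound}. Lemma~\ref{gram} is a variant of the refined orthogonality relations in \cite[Theorem~2.1]{Refine} and \cite{Bound}, and is likewise proved with the field trace. Broué's theorem is already used in \cite{Bound} to discard some of the coefficients. The cycles in Proposition~\ref{main} express the quadratic form of Dynkin type $A$ as in \cite[Lemma~2.3]{Refine}, and our orbit representatives resemble those of \cite[Lemma~2.4]{Refine}.

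\section{Proofs}

We begin with the plan. For an integral matrix $Y$ with $l$ columns let $r(Y)$ be the number of its non-zero rows. The hypothesis on $W$ gives
\begin{equation}\label{count}
r(Y)\le\tr(YWY^\T)=\tr(WY^\T Y).
\end{equation}
If $q=1$, then $n=1$ and both theorems follow by taking for $Y$ the decomposition matrix of $B$, which has no zero row. From now on let $q>1$. We will construct integral matrices $Y$ with known $Y^\T Y$, such that every character to be counted has a non-zero row in at least two of them. The theorems follow by adding up the inequalities \eqref{count}.

Let $\zeta:=e^{2\pi i/q}$ and $\CG:=\Gal(\QQ(\zeta)|\QQ)$. Matching $u\mapsto u^s$ with $\zeta\mapsto\zeta^s$, we view $\CN\le\Aut(\langle u\rangle)$ as a subgroup of $\CG$. Let $Q\in\ZZ[\zeta]^{k(B)\times l}$ be the generalized decomposition matrix of $(u,b)$, with rows $d_\chi$ for $\chi\in\Irr(B)$. The Galois conjugates of $Q$ belong to the subsections $(u^s,b)$. Thus
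\[\gamma(Q)=QP_\gamma\qquad(\gamma\in\CN),\]
where $\gamma\mapsto P_\gamma$ is the permutation representation of $\CN$ on $\IBr(b)$. Since $b$ has Cartan matrix $qC$, Brauer's orthogonality relations (see \cite[Theorems~1.14 and 1.22]{Book}) read
\begin{equation}\label{orth}
Q^\T\,\overline{\gamma(Q)}=\begin{cases}qCP_\gamma&\text{if }\gamma\in\CN,\\0&\text{if }\gamma\in\CG\setminus\CN.\end{cases}
\end{equation}
Applying $\gamma\in\CN$ to $Q^\T\overline Q=qC$ shows that $P_\gamma$ commutes with $C$. We need three further classical facts (for the first two see also \cite[Proposition~1.36]{Book}).
\begin{enumerate}[(i)]
\item (Broué~\cite{Broue}) Let $d$ be the defect of $\overline b$, so that $\widetilde C:=p^dC^{-1}$ is integral. If $\chi\in\Irr(B)$ has height $0$, then $d_\chi\widetilde C\,\overline{d_\chi}^{\,\T}$ does not lie in the prime ideal $(1-\zeta)$ of $\ZZ[\zeta]$ above $p$.
\item (Brauer~\cite[(5H)]{Brauer}) If $(u,b)$ is major, then $d_\chi\ne0$ for all $\chi\in\Irr(B)$.
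\item If $(u,b)$ is major, then $p\nmid n$. (By the Frattini argument, $\CN$ is a section of the inertial quotient of $B$, which is a $p'$-group.)
\end{enumerate}

For a subgroup $\CH\le\CN$ put
\[w(\CH):=\sum_{\gamma\in\CH}\tr(WCP_\gamma).\]

\begin{Lem}\label{trace}
We have $\tr(WC)>0$ and $w(\CH)\le|\CH|\tr(WC)$. The latter inequality is strict if $\CH$ moves a character in $\IBr(b)$.
\end{Lem}
\begin{proof}
The decomposition matrix $X$ of $\overline b$ is integral of rank $l$, and $X^\T X=C$. Hence $\tr(WC)\ge r(X)>0$. For $Y_\gamma:=X-XP_\gamma$ we have $Y_\gamma^\T Y_\gamma=2C-CP_\gamma-CP_{\gamma^{-1}}$, so \eqref{count} yields
\begin{equation}\label{gap}
0\le\sum_{\gamma\in\CH}r(Y_\gamma)\le2|\CH|\tr(WC)-2w(\CH).
\end{equation}
As $X$ has rank $l$, the matrix $Y_\gamma$ vanishes only if $P_\gamma$ is the identity.
\end{proof}

Now we introduce the expansion of $Q$. Let $L:=\langle\zeta\rangle$, and let $\Omega\le L$ be the subgroup of order $p$. The polynomials in $\ZZ[t]$ of degree less than $q$ which vanish at $\zeta$ are the products $g(t)\sum_{i=0}^{p-1}t^{iq/p}$ with $g\in\ZZ[t]$ of degree less than $q/p$. In other words, integers $c_\lambda$ satisfy $\sum_{\lambda\in L}c_\lambda\lambda=0$ if and only if $\lambda\mapsto c_\lambda$ is constant on each coset of $\Omega$. Therefore every element of $\ZZ[\zeta]$ has a unique expression
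\begin{equation}\label{normal}
\sum_{\lambda\in L}c_\lambda\lambda\quad\text{with }c_\lambda\in\ZZ\text{ and }\min_{\lambda\in\Lambda}c_\lambda=0\text{ for every }\Lambda\in L/\Omega.
\end{equation}
(It is the shortest expression as a sum of elements of $L$.) Writing all entries of $Q$ in this way, we obtain integral matrices $A_\lambda$ with
\[Q=\sum_{\lambda\in L}\lambda A_\lambda.\]
For $\gamma\in\CN$ we have $\sum\gamma(\lambda)A_\lambda=\sum\lambda A_\lambda P_\gamma$. On both sides all entries are in the form \eqref{normal}, because $\gamma$ permutes the cosets of $\Omega$ and $P_\gamma$ permutes columns. By uniqueness,
\begin{equation}\label{equi}
\boxed{A_{\gamma(\lambda)}=A_\lambda P_\gamma^\T\qquad(\gamma\in\CN,\ \lambda\in L).}
\end{equation}
When a character $\chi\in\Irr(B)$ is given, $a_\lambda$ denotes its row in $A_\lambda$.

Let $\CS$ be the Sylow $p$-subgroup of the abelian group $\CN$, and let $F$ be the group of fixed points of $\CS$ in $L$. Then $F$ is $\CN$-invariant and contains $\Omega$.

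\begin{Lem}\label{height}
If $\chi\in\Irr(B)$ has height $0$, then $a_\lambda\ne0$ for some $\lambda\in F$.
\end{Lem}
\begin{proof}
By \eqref{equi}, the integer $a_\lambda\widetilde Ca_\mu^\T$ depends only on the $\CS$-orbit of $(\lambda,\mu)\in L\times L$. The orbits outside $F\times F$ have length divisible by $p$. Now (i) gives
\[0\not\equiv d_\chi\widetilde C\,\overline{d_\chi}^{\,\T}\equiv\sum_{\lambda,\mu\in L}a_\lambda\widetilde Ca_\mu^\T\equiv\sum_{\lambda,\mu\in F}a_\lambda\widetilde Ca_\mu^\T\pmod{1-\zeta}.\qedhere\]
\end{proof}

The matrices announced in the plan are differences $A_\lambda-A_\mu$. Let $\CN_\lambda$ be the stabilizer of $\lambda\in L$ in $\CN$.

\begin{Lem}\label{gram}
If $\lambda,\mu\in L$ lie in the same coset of $\Omega$, but in different $\CN$-orbits, then
\[r(A_\lambda-A_\mu)\le w(\CN_\lambda)+w(\CN_\mu).\]
\end{Lem}
\begin{proof}
Consider the $\QQ$-linear map
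\[\tau\colon\QQ(\zeta)\to\QQ,\qquad x\mapsto\frac1q\sum_{\gamma\in\CG}\gamma\bigl((\lambda-\mu)\overline x\bigr).\]
The field trace of $\xi\in L$ is $q-q/p$ for $\xi=1$, it is $-q/p$ for $\xi\in\Omega\setminus\{1\}$, and it is $0$ otherwise. Hence $\tau(\lambda)=1$, $\tau(\mu)=-1$, and $\tau$ vanishes on the rest of $L$. Applying $\tau$ entrywise, we get $Y:=A_\lambda-A_\mu=\tau(Q)$. By \eqref{orth},
\[Q^\T Y=\frac1q\sum_{\gamma\in\CG}\gamma(\lambda-\mu)\,Q^\T\,\overline{\gamma(Q)}=\sum_{\gamma\in\CN}\bigl(\gamma(\lambda)-\gamma(\mu)\bigr)CP_\gamma.\]
We apply $\tau$ to this equation. Since $Y$ is integral and $\lambda,\mu$ are not conjugate under $\CN$, the result is
\[Y^\T Y=\sum_{\gamma\in\CN_\lambda}CP_\gamma+\sum_{\gamma\in\CN_\mu}CP_\gamma.\]
The claim follows from \eqref{count}.
\end{proof}

Put $e:=|\CN:\CS|$ and $f:=|F|$. An element of $\CN\setminus\CS$ acts on $L$ as $\lambda\mapsto\lambda^s$ with $s\not\equiv1\pmod p$, because the residues $s\equiv1\pmod p$ form a $p$-subgroup of $(\ZZ/q\ZZ)^\times$. So it fixes no non-trivial element of $L$ or of $L/\Omega$. Consequently,
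\begin{equation}\label{stab}
\text{every non-trivial element of $F$ or of $F/\Omega$ has stabilizer $\CS$ in $\CN$.}
\end{equation}
In particular, $\CN$ has $(f-1)/e$ orbits on $F\setminus\{1\}$. The next count is the core of both theorems.

\begin{Prop}\label{main}
Let $k^*$ be the number of $\chi\in\Irr(B)$ such that $a_\lambda\ne0$ for some $\lambda\in F$. Then
\[k^*\le w(\CN)+\frac{f-1}{e}\,w(\CS)\le|\CS|\Bigl(e+\frac{f-1}{e}\Bigr)\tr(WC).\]
The second inequality is strict if $\CN$ moves a character in $\IBr(b)$.
\end{Prop}
\begin{proof}
Let $R_0$ be a set of representatives for the $\CN$-orbits on $\Omega$. Let $R_1,\ldots,R_m$ be cosets which represent the $\CN$-orbits on the non-trivial elements of $F/\Omega$ (possibly $m=0$). By \eqref{stab}, $R:=R_0\cup\ldots\cup R_m$ contains exactly one element from each $\CN$-orbit on $F$. Note that $1\in R_0$ and that every $R_i$ has at least two elements. Choose a permutation $\sigma$ of $R$ whose orbits are $R_0,\ldots,R_m$. Then Lemma~\ref{gram} applies to each pair $\lambda,\sigma(\lambda)$.

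Let $\chi\in\Irr(B)$, and suppose that $\lambda\mapsto a_\lambda$ is constant on each $R_i$. For $\lambda\in R_0$ and $\gamma\in\CN$, equation \eqref{equi} gives $a_{\gamma(\lambda)}=a_\lambda P_\gamma^\T=a_1P_\gamma^\T=a_1$. So the function is constant on each of the cosets $\Omega,R_1,\ldots,R_m$. By \eqref{normal} it vanishes on them, and by \eqref{equi} it vanishes on all of $F$.

Hence, if $\chi$ is counted by $k^*$, then $\lambda\mapsto a_\lambda$ is non-constant on some cycle of $\sigma$. On the way round this cycle it changes its value at least twice. Therefore
\[2k^*\le\sum_{\lambda\in R}r(A_\lambda-A_{\sigma(\lambda)})\le2\sum_{\lambda\in R}w(\CN_\lambda)=2\Bigl(w(\CN)+\frac{f-1}{e}\,w(\CS)\Bigr).\]
The remaining assertions follow from Lemma~\ref{trace}.
\end{proof}

It remains to identify the factor in front of $\tr(WC)$. Since $1\le e\le f-1$, we have
\begin{equation}\label{factor}
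f-\Bigl(e+\frac{f-1}{e}\Bigr)=\frac{(e-1)(f-1-e)}{e}\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~B]
Identify $\Irr(\langle u\rangle)$ with $L$ by evaluation at $u$. This preserves $\CN$-orbits and stabilizers. By Clifford theory for a semidirect product of abelian groups (see \cite[Proposition~25]{Serre}), exactly $|\CN_\lambda|$ irreducible characters of $\langle u\rangle\rtimes\CN$ lie over the orbit of $\lambda$, and they have degree $|\CN:\CN_\lambda|$. This degree is prime to $p$ if and only if $\lambda\in F$. By \eqref{stab} and \eqref{factor},
\[k_0\bigl(\langle u\rangle\rtimes\CN\bigr)=|\CS|\Bigl(e+\frac{f-1}{e}\Bigr)\le|\CS|f\le q,\]
where the last step uses $|\CS|\le[\QQ(\zeta):\QQ(F)]=q/f$. Lemma~\ref{height} says that $k_0(B)\le k^*$, and Proposition~\ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By (iii), $\CS=1$. Thus $F=L$, $f=q$ and $e=n$. By (ii), $k^*=k(B)$. Now Proposition~\ref{main} gives the assertions on the left inequality, and \eqref{factor} together with $\tr(WC)>0$ gives those on the right one.
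\end{proof}

\section{Consequences}

Proposition~\ref{main} retains the action of $\CN$ on $\IBr(b)$, and this makes the strict inequalities quantitative. We keep the notation of Section~2, with $q>1$. For odd $p$ not dividing $n$, the first inequality below was noted at the end of \cite[Section~2]{Bound}.

\begin{Cor}\label{refined}
Let $\CK$ be the kernel of the action of $\CN$ on $\IBr(b)$. Then
\[k_0(B)\le w(\CN)+\frac{f-1}{e}\,w(\CS)\le k_0\bigl(\langle u\rangle\rtimes\CN\bigr)\tr(WC)-(n-|\CK|).\]
If $(u,b)$ is major, the same holds with $k(B)$ in place of $k_0(B)$.
\end{Cor}
\begin{proof}
Only the second inequality remains to be shown. The group $\CN$ acts on $\Irr(\overline b)$ and $\IBr(\overline b)$ and preserves decomposition numbers. So in the proof of Lemma~\ref{trace}, $XP_\gamma$ arises from $X$ by permuting rows, and the rows of $Y_\gamma$ add up to $0$. For $\gamma\notin\CK$ we have $Y_\gamma\ne0$ and therefore $r(Y_\gamma)\ge2$. Now \eqref{gap} gives $w(\CN)\le n\tr(WC)-(n-|\CK|)$, while $w(\CS)\le|\CS|\tr(WC)$ as before.
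\end{proof}

We close with two examples. In both, $W$ is a matrix of the form $\sum_{i=1}^l x_i^2-\sum_{i=1}^{l-1}x_ix_{i+1}$, and $\CN=\langle\gamma\rangle$ has order $2$, where $\gamma$ swaps the first two Brauer characters and fixes the others.

\begin{enumerate}[(a)]
\item Let $B$ be the principal $3$-block of ${}^2F_4(2)'$, and let $u$ have order $3$. By \cite[Example~2.2]{Refine}, $(u,b)$ is major and $C=(2+\delta_{ij})_{i,j=1}^4$. Here $\tr(WC)=6$ and $\tr(WCP_\gamma)=3$. Theorem~A gives $k(B)<18$, and Corollary~\ref{refined} gives $k(B)\le15$. The latter is the bound obtained in \cite{Refine} with Plesken's algorithm. The true value is $13$.

\item Let $p=2$ and $G=\langle u\rangle\rtimes S_4$, where $u$ has order $4$ and is inverted by the odd permutations. Then $G$ has a unique block $B$, and $C=(1+\delta_{ij})_{i,j=1}^3$ is the Cartan matrix of the alternating group of degree $4$. Here $\CS=\CN$, $f=2$, $\tr(WC)=4$ and $\tr(WCP_\gamma)=1$. Theorem~B gives $k_0(B)<16$, and Corollary~\ref{refined} gives $k_0(B)\le10$. The true value is $8$.
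\end{enumerate}

\end{document}
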